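\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}

\newcommand\Z{\mathbb{Z}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\cosk}{cosk}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{paragr}[theo]{}

\title{The Eilenberg--Ganea problem for finite monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all pairs formed by the cohomological and the geometric dimension of a monoid, and show that each of them is realised by a finite monoid. The construction also shows that the geometric dimension of a finite monoid is not computable, even when its cohomological dimension is one.
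\end{abstract}

\section{Introduction}

In \cite{EG}, Eilenberg and Ganea compare three numbers attached to a group $G$: its cohomological dimension $\cd G$, the Lusternik--Schnirelmann category of a $K(G,1)$, which we write $\hd G$, and the least dimension $\gd G$ of a $K(G,1)$. Their result reads as follows.

\begin{theo}[Eilenberg--Ganea]\label{ThEG}
For a group $G$, the numbers $\cd G$, $\hd G$ and $\gd G$ are equal, unless they form one of the triples $(1,2,2)$, $(1,2,3)$, $(2,2,3)$.
\end{theo}

Stallings \cite{Stallings} and Swan \cite{Swan} excluded the first two triples by proving that groups of cohomological dimension one are free. A group realising the third has recently been announced \cite{OpenAI}. We shall not use it.

The three numbers make sense for a monoid $M$. The cohomological dimension is the projective dimension of the trivial left $\Z M$-module $\Z$. It has long been studied, for monoids and for small categories \cite{Mitchell, Laudal, GubaPride, Novikov}. It is already a rich invariant for \emph{finite} monoids, as the work of Margolis, Saliola and Steinberg \cite{MSS} shows, whereas it is infinite for every non-trivial finite group. The geometric dimension was introduced by Gray and Steinberg \cite{GS} as the least dimension of a contractible projective $M$-CW complex. They prove that $\cd M \leq \gd M$ and settle the case of dimension zero. The middle number is the homotopy dimension, in the sense of Lurie, of the $\infty$-topos of $M$-spaces. Lurie shows that an $\infty$-topos of finite homotopy dimension and of cohomological dimension at most $n$ has homotopy dimension at most $n$, provided that $n \geq 2$ \cite[Corollary 7.2.2.30]{HTT}.

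These results leave open the problem of Eilenberg and Ganea for monoids: which values can the dimensions take together? We solve it, and find that finite monoids suffice for the comparison of $\cd$ with $\gd$.

\begin{theo}\label{ThPairs}
For $c, g \in \mathbb{N} \cup \{\infty\}$, the following conditions are equivalent.
\begin{itemize}
\item[(a)] There is a monoid $M$ with $\cd M = c$ and $\gd M = g$.
\item[(b)] There is a finite monoid $M$ with $\cd M = c$ and $\gd M = g$.
\item[(c)] Either $c = g$, or $(c,g)$ is one of $(1,2)$, $(1,3)$, $(2,3)$.
\end{itemize}
\end{theo}

The monoids we give for the three exceptional pairs have $5$, $26$ and $28$ elements respectively. Theorem \ref{ThTriples} refines the statement by including the homotopy dimension: the three exceptional triples of Theorem \ref{ThEG} all occur for monoids, and there is exactly one more, namely $(1,1,2)$. In particular Lurie's hypothesis $n \geq 2$ cannot be dropped, even for diagrams of spaces on a finite category.

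Whether a finite monoid has cohomological dimension at most $n$ is a question of linear algebra over $\Z$. One might hope for a similar finite test for the geometric dimension. There is none.

\begin{theo}\label{ThUndec}
No algorithm decides, from the multiplication table of a finite monoid $M$ with $\cd M = 1$, whether $\gd M \leq 2$. No algorithm decides whether such a monoid has $\hd M = 1$.
\end{theo}

The main construction is short. Let $X$ be a finite simplicial set of dimension at most $k$. The simplicial operators $[k] \to [k]$ act on the set $X_k$, and we adjoin to them one constant for each element of $X_k$. This gives a finite monoid $M_k(X)$. By the Dold--Kan correspondence, its cohomological dimension depends only on the chain complex of $X$, and is equal to $1$ when $X$ is acyclic. On the other hand, the Borel construction turns an $n$-dimensional contractible $M_k(X)$-complex into a contractible space obtained by attaching cells of dimension at most $n$ to a substitute for $X$. For $n = 2$ this is forbidden by the theorem of Gerstenhaber and Rothaus \cite{GR} as soon as $X$ is acyclic and $\pi_1 X$ has a non-trivial unitary representation. Adjunction of constants is studied in section \ref{SecConstants}, and the monoids $M_k(X)$ in section \ref{SecSimplicial}. The triples $(1,1,2)$ and $(1,2,2)$ need other arguments, given in section \ref{SecTwo}. Section \ref{SecGeneral} assembles the classification, and section \ref{SecUndec} proves Theorem \ref{ThUndec}.

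The closest earlier work is that of Brady, Leary and Nucinkis \cite{BLN}, who found groups whose Bredon cohomological and geometric dimensions for proper actions are $2$ and $3$. We owe to them the idea of bounding a geometric dimension from below by combining an acyclic $2$-complex with the Gerstenhaber--Rothaus theorem. What is different here is that an acyclic complex becomes a \emph{projective module}, which brings the cohomological dimension down to one. Adjunction of constants is a standard operation on transformation monoids, and the inequalities of Proposition \ref{PropIneq} are obtained by classical arguments.

One point remains unsettled. Our monoid with triple $(1,2,2)$ is finitely presented but infinite, and we do not know whether a finite one exists.

\section{Conventions, recollections and preliminaries}\label{SecPrelim}

\begin{paragr}
Actions and modules are on the left unless otherwise stated. Spaces are compactly generated, and ``$(-1)$-connected'' means non-empty. Paths, and morphisms in groupoids, are composed from left to right. An element $x$ of a monoid $M$ is a \emph{left zero} if $xm = x$ for all $m$, and a \emph{right zero} if $mx = x$ for all $m$.
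\end{paragr}

\begin{paragr}\label{ParCW}
We follow \cite{GS}. An $M$-set is \emph{projective} if it is a disjoint union of $M$-sets $Me$ with $e$ idempotent. A \emph{projective $M$-CW complex} is built by attaching cells $Me \times D^n$ along $M$-maps. Such a cell is \emph{free} if $e = 1$. An $M$-map from $Me \times T$ to an $M$-space $Y$ is the same as a map $T \to eY$, and $eY$ is a retract of $Y$. Consequently, if $Y$ is $(n-1)$-connected, $M$-maps to $Y$ extend over cells of dimension at most $n$. Cellular approximation holds for projective $M$-CW complexes \cite[section 2]{GS}.

We call \emph{model} a contractible projective $M$-CW complex. Any non-empty projective $M$-set is the vertex set of a model, obtained by attaching free cells to kill homotopy groups. Any two models are $M$-homotopy equivalent, and any $M$-map from a model to itself is $M$-homotopic to the identity. The cellular chain complex $C_*(E)$ of a model $E$ is a projective resolution of $\Z$. We write $E^n$ for the $n$-skeleton.
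\end{paragr}

\begin{df}
The \emph{cohomological dimension} $\cd M$ is the projective dimension of the $\Z M$-module $\Z$. The \emph{geometric dimension} $\gd M$ is the least dimension of a model. The \emph{homotopy dimension} $\hd M$ is the least $n$ such that every $(n-1)$-connected $M$-space receives an $M$-map from a model, that is, has a homotopy fixed point. Each of these may be infinite.
\end{df}

\begin{lemma}\label{LemSkeleton}
Let $E$ be a model. Then $\hd M \leq n$ if and only if there is an $M$-map $E \to E^n$.
\end{lemma}

\begin{proof}
The space $E^n$ is $(n-1)$-connected, and it maps equivariantly to every $(n-1)$-connected $M$-space.
\end{proof}

\begin{prop}\label{PropIneq}
For every monoid $M$, the following hold.
\begin{itemize}
\item[(i)] $\cd M \leq \hd M \leq \gd M \leq \hd M + 1$.
\item[(ii)] $\hd M \leq \max(\cd M, 2)$.
\item[(iii)] $\gd M \leq \max(\cd M, 3)$.
\item[(iv)] If $\cd M = 0$, then $M$ has a right zero and $\gd M = 0$.
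\end{itemize}
\end{prop}

\begin{proof}
Let $E$ be a model.

(i) Lemma \ref{LemSkeleton} gives $\hd M \leq \gd M$. Let $r : E \to E^n$ be a cellular $M$-map. The identity of $C_*(E)$ is chain homotopic to a map factoring through $C_*(E^n)$, so $\cd M \leq n$. The restriction $E^n \to E^n$ of $r$ factors through the contractible space $E$. Its mapping telescope is therefore a model, of dimension at most $n+1$.

(ii) Suppose that $n = \max(\cd M, 2)$ is finite. The space $Y = E^n$ is simply connected, so the groups $\pi_j Y$ are $\Z M$-modules, with $\pi_j(eY) = e\,\pi_j Y$. For $j \geq n$, the obstruction to extending an $M$-map $E^j \to Y$ to $E^{j+1}$, after changing it on the $j$-cells, lies in $\Ext^{j+1}_{\Z M}(\Z, \pi_j Y) = 0$. Starting from the identity of $E^n$, we obtain an $M$-map $E \to Y$.

(iii) Suppose that $n = \max(\cd M, 3)$ is finite. The module $Q = H_{n-1}(E^{n-1})$ is projective. Choose a free module $F$ such that $Q \oplus F$ is free, and attach trivially to $E^{n-1}$ one free $(n-1)$-cell for each element of a basis of $F$. The result is $(n-2)$-connected, with $\pi_{n-1} = H_{n-1} = Q \oplus F$. Attaching free $n$-cells along a basis of this module gives a model.

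(iv) This is known \cite{Laudal, GubaPride, GS}, and we recall the argument. There is an element $\varepsilon \in \Z M$ of augmentation $1$ with $m\varepsilon = \varepsilon$ for all $m$. Its finite support $S$ satisfies $S \subseteq mS$, so $M$ permutes $S$ and preserves the coefficients of $\varepsilon$. For $x, y \in S$, right multiplication by $y$ maps the orbit $Mx$ onto the orbit $My$. All orbits thus have the same size, which divides $1$. Hence $Mx = \{x\}$, and this point is a model.
\end{proof}

\begin{lemma}\label{LemPaths}
Let $E$ be a model with vertex set $V$, and let $\Pi$ be the fundamental groupoid of $E^1$ on $V$. Suppose given morphisms $\sigma(u,v) : u \to v$ of $\Pi$, for $u, v \in V$, such that
$$
\sigma(u,v)\,\sigma(v,t) = \sigma(u,t)
\quad\text{and}\quad
m\,\sigma(u,v) = \sigma(mu, mv)
$$
for all $u,v,t \in V$ and $m \in M$. Then $\hd M \leq 1$.
\end{lemma}

\begin{proof}
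We define $r : E \to E^1$, starting with the identity on $V$. The generating edge of a cell $Me \times D^1$ joins two vertices $u, v$ fixed by $e$. Since $e\,\sigma(u,v) = \sigma(u,v)$, we may send it to a path in $eE^1$ representing $\sigma(u,v)$. Then $r$ sends every edge to a path in the class prescribed by $\sigma$, hence every loop to a null-homotopic loop. The spaces $eE^1$ are aspherical retracts of $E^1$, so $r$ extends over all the remaining cells.
\end{proof}

\begin{paragr}\label{ParGR}
We shall use the following theorem of Gerstenhaber and Rothaus \cite{GR}. Let $r_1, \dots, r_n$ be words in unknowns $t_1, \dots, t_n$ with coefficients in a unitary group $\mathbf{U}(d)$. If the matrix of exponent sums of the $t_i$ in the $r_j$ has non-zero determinant, then the system $r_1 = \dots = r_n = 1$ has a solution in $\mathbf{U}(d)$. By setting surplus unknowns equal to $1$, one sees that the same holds for any finite system whose vectors of exponent sums are linearly independent.

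A group is \emph{hyperlinear} if it embeds in a metric ultraproduct of unitary groups. We only need to know that such an ultraproduct is a quotient of a product $\prod_i \mathbf{U}(d_i)$, and that finite groups and, more generally, sofic groups are hyperlinear \cite{ES05}. The passage to ultraproducts in the next proof is an observation recorded by Pestov \cite{Pestov}.
\end{paragr}

\begin{lemma}\label{LemKervaire}
Let $Z$ be a contractible space obtained from a connected CW complex $A$ by attaching cells of dimension at most $2$. If $H_1(A) = 0$, then every homomorphism from $\pi_1 A$ to a hyperlinear group is trivial.
\end{lemma}

\begin{proof}
After collapsing a forest, we may assume that no $0$-cell is attached. The trivial group $\pi_1 Z$ is then the quotient of $\pi_1 A * F$, where $F$ is free on the new $1$-cells, by one relator for each new $2$-cell. Since $H_2(Z,A) \cong H_1(A) = 0$, the vectors of exponent sums of these relators are linearly independent.

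Let $\rho$ be a homomorphism from $\pi_1 A$ to a quotient of $\prod_i \mathbf{U}(d_i)$, and let $g \in \pi_1 A$. The element $g$ is a consequence of finitely many relators. Lift the images of their coefficients to the product, and solve the resulting system in each factor by \ref{ParGR}. This extends $\rho$ to a homomorphism on $\pi_1 A * F$ which kills those relators. Hence $\rho(g) = 1$.
\end{proof}

\section{Adjunction of constants}\label{SecConstants}

\begin{paragr}
Let $U$ be a monoid and $W$ a $U$-set with at least two elements. We make $M = U \sqcup W$ into a monoid as follows: $U$ is a submonoid, the product of $u \in U$ and $w \in W$ is given by the action, and every element of $W$ is a left zero. We fix $w_0 \in W$, and write $\widetilde{\Z}W$ for the kernel of the augmentation $\Z W \to \Z$. This notation is kept throughout the section.
\end{paragr}

\begin{lemma}\label{LemCd}
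One has $\cd M = 1 + \pd_{\Z U} \widetilde{\Z}W$.
\end{lemma}

\begin{proof}
The $\Z M$-module $\Z W = \Z M w_0$ is projective. The module $\Z$ is not, by Proposition \ref{PropIneq}(iv), since $M$ has two left zeros and hence no right zero. Thus $\cd M = 1 + \pd_{\Z M} \widetilde{\Z}W$.

Now $\Z W$ is a two-sided ideal which annihilates $\widetilde{\Z}W$. The quotient ring is $\Z U$, and as a left module it is isomorphic to the projective module $\Z M(1 - w_0)$. A $\Z U$-module is therefore projective over $\Z U$ if and only if it is projective over $\Z M$, and the two projective dimensions agree.
\end{proof}

\begin{paragr}\label{ParBorel}
Choose a contractible right $U$-CW complex $EU$ with free cells. The \emph{Borel construction} of a $U$-space $P$ is $P_{hU} = EU \times_U P$, and that of the point is $BU$. The functor $(-)_{hU}$ preserves colimits. It also preserves weak equivalences, because $P_{hU}$ is built from one copy of $D^n \times P$ for each free $n$-cell of $EU$. For an idempotent $e$, the space $(Ue)_{hU} = EU \cdot e$ is a retract of $EU$, hence contractible. Finally,
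$$
H_n(W_{hU}) = \Tor_n^{\Z U}(\Z, \Z W).
$$
\end{paragr}

\begin{lemma}\label{LemPair}
Let $P$ be a projective $M$-CW complex of dimension at most $n$, and let $Y = w_0 P$. The map $(w,y) \mapsto wy$ identifies $W \times Y$ with a $U$-subcomplex of $P$, where $U$ acts on the first factor. Relative to $W_{hU} \times Y$, the space $P_{hU}$ is homotopy equivalent to a space obtained from $W_{hU} \times Y$ by attaching cells of dimension at most $n$.
\end{lemma}

\begin{proof}
Let $e$ be an idempotent of $M$. As a $U$-set, $Me$ is $W$ if $e \in W$, and is $Ue \sqcup W$ if $e \in U$. In both cases $w_0 Me = \{w_0\}$. The cells indexed by the copies of $W$ thus form the subcomplex $WP \cong W \times Y$, and $P$ is obtained from it by attaching $U$-cells $Ue \times D^j$ with $j \leq n$.

It follows that $P_{hU}$ is obtained from $W_{hU} \times Y$ by attaching spaces $(EU \cdot e) \times D^j$ along $(EU \cdot e) \times S^{j-1}$. As $EU \cdot e$ is contractible, the gluing lemma allows us to replace each of them by a $j$-cell, by induction on $j$.
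\end{proof}

\begin{prop}\label{PropObstruction}
Suppose that $BU$ is contractible and that $A = W_{hU}$ is connected.
\begin{itemize}
\item[(a)] If $\hd M \leq 1$, then $A$ is simply connected.
\item[(b)] If $\gd M \leq 2$, then $A$ can be made contractible by attaching cells of dimension at most $2$.
\end{itemize}
\end{prop}

\begin{proof}
Let $E$ be a model. The spaces $Y = w_0 E$ and $E_{hU} \simeq BU$ are contractible.

(a) An $M$-map $r : E \to E^1$ gives a commutative square
$$
\xymatrix{
A \times Y \ar[r] \ar[d]_{1 \times r} & E_{hU} \ar[d]^{r_{hU}} \\
A \times w_0E^1 \ar[r] & (E^1)_{hU}.
}
$$
The left arrow is injective on fundamental groups. So is the bottom arrow, which attaches only $0$-cells and $1$-cells by Lemma \ref{LemPair}. Their composite factors through a contractible space, so $\pi_1 A$ is trivial.

(b) Take $E$ of dimension at most $2$, apply Lemma \ref{LemPair}, and push out along the homotopy equivalence $A \times Y \to A$.
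\end{proof}

\section{The simplicial case}\label{SecSimplicial}

\begin{df}
Let $k \geq 2$, and let $U$ be the opposite of the monoid of order-preserving maps from $[k] = \{0, \dots, k\}$ to itself. Let $X$ be a finite simplicial set of dimension at most $k$, neither empty nor a point. The monoid $U$ acts on the set $X_k$ of all $k$-simplices, degenerate or not. We denote by $M_k(X)$ the finite monoid $U \sqcup X_k$.
\end{df}

\begin{paragr}\label{ParDK}
Each $[j]$ with $j \leq k$ is a retract of $[k]$. Evaluation in degree $k$ is therefore an equivalence from $k$-truncated simplicial sets to $U$-sets, and likewise for abelian groups. For $j \leq k$, the $U$-set $(\Delta^j)_k$ is of the form $Ue$. Taking $j = 0$ shows that $BU$ is contractible.

By the Dold--Kan correspondence \cite[\S 22]{May}, the category of $\Z U$-modules is equivalent to that of chain complexes concentrated in degrees $0, \dots, k$. The modules $\Z X_k$ and $\widetilde{\Z}X_k$ correspond to the normalised chain complex of $X$ and to its augmentation kernel.

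Write $\Z[j]$ for the complex $\Z$ in degree $j$, and $\mathbb{D}^j$ for the complex $\Z \xrightarrow{1} \Z$ in degrees $j$ and $j-1$. The complexes $\Z[0], \mathbb{D}^1, \dots, \mathbb{D}^k$ corepresent the evaluation functors, so they are projective. The non-split sequences
$$
0 \to \Z[j-1] \to \mathbb{D}^j \to \Z[j] \to 0
$$
show that $\Z[j]$ has projective dimension $j$.
\end{paragr}

\begin{prop}\label{PropCdX}
If $X$ is acyclic, then $\Z X_k$ is a projective $\Z U$-module and $\cd M_k(X) = 1$. If $X$ has the homology of a sphere of dimension $j \geq 1$, then $\cd M_k(X) = j+1$.
\end{prop}

\begin{proof}
A bounded complex of finitely generated free abelian groups with free homology is the direct sum of its homology and of complexes $\mathbb{D}^i$. The result follows from \ref{ParDK} and Lemma \ref{LemCd}.
\end{proof}

\begin{lemma}\label{LemPi}
If $X$ is connected, then $A = (X_k)_{hU}$ is connected and $\pi_1 A$ surjects onto $\pi_1 X$. If $X$ is acyclic, so is $A$.
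\end{lemma}

\begin{proof}
For any simplicial set $X'$, the set of components of $(X'_k)_{hU}$ is the orbit set $U \backslash X'_k = \pi_0 X'$. Apply this to $X$ and to its universal cover $\widetilde{X}$. We find that $(\widetilde{X}_k)_{hU} \to A$ is a connected regular covering with group $\pi_1 X$. The last assertion follows from Proposition \ref{PropCdX} and the formula in \ref{ParBorel}.
\end{proof}

\begin{prop}\label{PropLower}
Suppose that $X$ is acyclic and that $\pi_1 X$ has a non-trivial homomorphism to a hyperlinear group. Then $(\cd, \hd, \gd)$ is $(1,2,3)$ for $M_k(X)$, and $(2,2,3)$ for $M_k(X \vee S^1)$, where $S^1 = \Delta^1/\partial\Delta^1$.
\end{prop}

\begin{proof}
The cohomological dimensions are given by Proposition \ref{PropCdX}. By Proposition \ref{PropIneq}, it suffices to show that neither monoid has geometric dimension at most $2$.

By Lemmas \ref{LemPi} and \ref{LemKervaire}, the space $A = (X_k)_{hU}$ cannot be made contractible by attaching cells of dimension at most $2$. Proposition \ref{PropObstruction}(b) then settles the case of $M_k(X)$.

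The $U$-set $(X \vee S^1)_k$ is obtained from $X_k$ by attaching $(\Delta^1)_k$ along two copies of $(\Delta^0)_k$. These have contractible Borel constructions. Hence $((X \vee S^1)_k)_{hU}$ is, up to homotopy relative to $A$, the space $A$ with one $1$-cell attached. The same proposition applies.
\end{proof}

\begin{prop}\label{PropContractible}
Suppose that $X$ is acyclic. Then $\hd M_k(X) = 1$ if and only if $X$ is contractible. In that case $\gd M_k(X) \leq 2$.
\end{prop}

\begin{proof}
If $\hd M_k(X) = 1$, then $X$ is simply connected by Proposition \ref{PropObstruction}(a) and Lemma \ref{LemPi}, hence contractible.

Conversely, suppose $X$ contractible. Put $W = X_k$, choose a model $E$ with vertex set $W$, and let $\Pi$ be as in Lemma \ref{LemPaths}. Let $v \in W$ be a totally degenerate simplex, so that $uv = v$ for all $u \in U$. For every morphism $g$ of $\Pi$, the morphism $vg$ is a loop at $v$. Let
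$$
T = \{ g \in \Pi \mid g \text{ has source } v \text{ and } vg = 1_v \}.
$$
This is a $U$-set, since $vu = v$. The target map $T \to W$ is onto: if $g$ is any morphism from $v$ to $w$, then $(vg)^{-1} g$ lies in $T$. The loops in $T$ form a group $N$, on which $U$ acts by endomorphisms, and $N$ acts simply transitively on each fibre of $T \to W$.

Regard $N$, $T$ and $W$ as $k$-truncated simplicial sets, and form the pullback $P = X \times_{\cosk W} \cosk T$. As the coskeleton functor preserves limits, the simplicial group $\cosk N$ acts simply transitively on the non-empty fibres of $P \to X$ in each degree. No fibre is empty, because every simplex of $X$ is a degeneracy of a simplex of dimension at most $k$. Thus $P \to X$ is a principal fibration, hence a Kan fibration \cite[\S 18]{May}. Since $X$ is contractible, it has a section.

In degree $k$ we obtain a $U$-map $s : W \to T$ with $s(w) : v \to w$. Put $\sigma(w,w') = s(w)^{-1} s(w')$. This family is compatible with composition and with the action of $U$. For $x \in W$, we have $x\,s(w) = (xv)\,s(w) = x\,1_v = 1_x$, so it is compatible with the action of $W$ too. Lemma \ref{LemPaths} gives $\hd M_k(X) \leq 1$, and Proposition \ref{PropIneq}(i) gives the rest.
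\end{proof}

\begin{paragr}\label{ParL}
Let $L$ be the simplicial set with one vertex, five non-degenerate edges $y_i$ and five non-degenerate triangles, indexed by $i \in \Z/5$, the $i$-th triangle having faces $d_2 = y_i$, $d_1 = y_{i+1}$ and $d_0 = y_{i+2}$. Thus
$$
\pi_1 L = \langle y_0, \dots, y_4 \mid y_i\, y_{i+2} = y_{i+1} \rangle,
$$
which is Sieradski's presentation of the binary icosahedral group \cite{Sieradski}.

The boundary map from triangles to edges is multiplication by $1 - t + t^2$ in $\Z[t]/(t^5-1)$. This element has inverse $t + t^2 - t^4$, so $L$ is acyclic. The matrices
$$
a = \begin{pmatrix} 1 & 1 \\ 0 & 1 \end{pmatrix}, \qquad
b = \begin{pmatrix} 1 & 0 \\ -1 & 1 \end{pmatrix}
$$
of $SL_2(\mathbb{F}_5)$ satisfy $aba = bab$ and $a^5 = 1$. Hence $y_i \mapsto a^i b a^{-i-1}$ defines a non-trivial homomorphism from $\pi_1 L$ to a finite group. For $k = 2$, the monoid $U$ has $10$ elements, $L_2$ has $16$, and $(L \vee S^1)_2$ has $18$. Proposition \ref{PropLower} now yields the following.
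\end{paragr}

\begin{cor}\label{CorSmall}
The triple $(\cd, \hd, \gd)$ is $(1,2,3)$ for the monoid $M_2(L)$, which has $26$ elements. It is $(2,2,3)$ for the monoid $M_2(L \vee S^1)$, which has $28$ elements.
\end{cor}

\section{Geometric dimension two}\label{SecTwo}

\begin{paragr}\label{ParFive}
Let $M = \{1, e, f, z, w\}$ be the following monoid of maps from $\{0,1,2,3\}$ to itself. The map $e$ fixes $1$ and sends the other points to $0$. The map $f$ fixes $2$ and sends the other points to $0$. The maps $z$ and $w$ are constant, with values $0$ and $3$. All elements are idempotent, $z$ and $w$ are left zeros, and
$$
ef = fe = ez = fz = ew = fw = z.
$$
\end{paragr}

\begin{prop}\label{PropFive}
For this monoid, $(\cd, \hd, \gd) = (1,1,2)$.
\end{prop}

\begin{proof}
There is no right zero, so $\cd M \geq 1$. By Proposition \ref{PropIneq}(i), it suffices to show that $\hd M \leq 1$ and that no model is a tree.

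Take a model with vertex set $Mz = \{z, w\}$, and a morphism $g_0 : z \to w$ in the groupoid $\Pi$ of Lemma \ref{LemPaths}. Put $g_1 = (eg_0)^{-1} g_0$ and $g = (fg_1)^{-1} g_1$. Then $eg_1 = 1_z$ and $fg = 1_z$. Since $e$ and $f$ commute, $eg = 1_z$ as well. Hence $zg = (fe)g = 1_z$ and $wg = (we)g = 1_w$. Lemma \ref{LemPaths} applies with $\sigma(z,w) = g$.

Suppose now that a model $T$ is a tree. The retracts $eT$, $fT$ and $wT$ are subtrees. So is $T' = eT \cup fT$, since both terms contain $zT$. A cell of $T$ is indexed by an element $x$ of some $Md$, with $d$ idempotent. It lies in $wT$ exactly when $x = w$, and in $T'$ exactly when $x \in \{e,f,z\}$. Thus $wT$ and $T'$ are disjoint, and every cell outside their union is the generator of a free $M$-cell.

Let $\alpha$ be a shortest edge path from a vertex $u$ of $wT$ to a vertex $v$ of $T'$. By symmetry we may assume that $v \in eT$. As a chain, $\alpha$ is a non-empty signed sum of generators of distinct free cells, so $(f-z)\alpha \neq 0$. But $(f-z)u = (fw - zw)u = 0$ and $(f-z)v = (fe - ze)v = 0$. Hence $(f-z)\alpha$ is a non-zero cycle in a tree, which is absurd.
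\end{proof}

\begin{rem}
In $\Z M$, the elements $\varepsilon = 1-e-f+z$, $e-z$, $f-z$ and $z$ are orthogonal idempotents, and $w - z = \varepsilon(w-z)z$. So $\Z M$ is the product of $\Z \times \Z$ with the ring of triangular $2 \times 2$ matrices, and has Hochschild dimension $1$. The two-sided geometric dimension of \cite[section 7]{GS} is at least $\gd M$. The same five elements thus separate the two-sided dimensions in degree one.
\end{rem}

\begin{paragr}\label{ParInf}
Let $M$ now be the monoid with generators $z, p, i, \tau, m, w$ and relations
\begin{gather*}
dz = zd = z \quad (d \in \{z,p,i,\tau\}), \qquad pi = 1, \qquad p\tau i = z, \qquad \tau^2 = 1, \\
mw = z, \qquad m\tau w = pw.
\end{gather*}
Consider the graph with vertex set $Mz$ and two free $1$-cells, $\mu$ from $z$ to $mz$ and $\omega$ from $z$ to $wz$. To a word $x$ in the generators we assign an edge path $[x]$ from $z$ to $xz$ by the following rules: the paths $[z]$, $[p]$, $[i]$, $[\tau]$ are constant, $[m] = \mu$, $[w] = \omega$, and $[xy] = [x] \cdot x[y]$. Let $E$ be obtained by attaching two free $2$-cells $f_1$ and $f_2$ along the loops $[mw]$ and $[m\tau w] \cdot [pw]^{-1}$.
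\end{paragr}

\begin{lemma}\label{LemInfModel}
The complex $E$ is a model, and $\cd M \leq 1$.
\end{lemma}

\begin{proof}
The two sides of each defining relation give homotopic paths in $E$. The homotopy class of $[x]$ therefore depends only on the element of $M$ represented by $x$. In particular each vertex $v \in Mz$ is joined to $z$ by a well-defined class $[v]$. We have $[xz] \cdot x\mu = [xmz]$ and $[xz] \cdot x\omega = [xwz]$, so every edge path from $z$ to $v$ lies in the class $[v]$. Hence $E$ is simply connected.

In $C_*(E)$ we have
$$
\partial f_1 = \mu + m\omega, \qquad \partial(f_2 - f_1) = (m\tau - m - p)\,\omega .
$$
The element $\zeta = i + \tau i - z$ of $\Z M$ satisfies $\tau\zeta = \zeta$ and $p\zeta = 1$, so $(m\tau - m - p)\zeta = -1$. Define a $\Z M$-linear map $\lambda : C_1 \to C_2$ by $\lambda(\omega) = -\zeta(f_2 - f_1)$ and $\lambda(\mu) = f_1 - m\lambda(\omega)$. Then $\lambda\partial$ is the identity of $C_2$. It follows that $H_2(E) = 0$, so $E$ is contractible, and that $0 \to C_1/\partial C_2 \to C_0 \to \Z \to 0$ is a projective resolution.
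\end{proof}

\begin{prop}\label{PropInf}
For the monoid of \ref{ParInf}, $(\cd, \hd, \gd) = (1,2,2)$.
\end{prop}

\begin{proof}
By Lemma \ref{LemInfModel} and Proposition \ref{PropIneq}, it suffices to exhibit a connected $M$-space which receives no $M$-map from $E$.

Let $N$ be the free group on $x_0, x_1, x_2, \dots$. Let $z$ act as the trivial endomorphism of $N$, let $\tau$ exchange $x_{2n}$ and $x_{2n+1}$ for every $n$, and put
$$
i(x_n) = x_{2n}, \qquad p(x_{2n}) = x_n, \qquad p(x_{2n+1}) = 1.
$$
These four endomorphisms preserve the set $V = \{1, x_0, x_1, \dots\}$. Let $\Phi$ be the connected groupoid with object set $V$ whose morphisms from $u$ to $v$ are the triples $(u,g,v)$ with $g \in N$, composed by multiplying in $N$. Let $z, p, i, \tau$ act on $\Phi$ componentwise. Let $w$ act as the constant functor at $x_1$, and put
$$
m(u,g,v) = \bigl(1,\; t(u)^{-1}\, i(g)\, t(v),\; 1\bigr),
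$$
where $t(x_0) = x_1$ and $t(u) = 1$ for $u \neq x_0$. The relations in the first line of \ref{ParInf} hold. The functors $z$, $mw$, $m\tau w$ and $pw$ are all constant at the object $1$, so the remaining relations hold too. Thus $M$ acts on the classifying space $B\Phi$.

An $M$-map $E \to B\Phi$ must send the vertex $z$ to the object $1$. It then sends $\mu$ and $\omega$ to paths representing morphisms $(1,h,1)$ and $(1,g,x_1)$. The two $2$-cells give the equations $h\, i(g) = 1$ and $h\, i(\tau g)\, x_1 = p(g)$. Hence
$$
i\bigl(g^{-1}\, \tau(g)\bigr)\, x_1 = p(g).
$$
Let $\ell$ be the length of $g$. As $\tau$ fixes no letter, the word $g^{-1}\tau(g)$ is reduced, of length $2\ell$. Its image under $i$ is reduced and does not involve $x_1$. The left side therefore has length $2\ell + 1$, while the right side has length at most $\ell$. This is a contradiction.
\end{proof}

\section{The general case}\label{SecGeneral}

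\begin{lemma}\label{LemDiagonal}
For every $n \in \mathbb{N} \cup \{\infty\}$, there is a finite monoid with $\cd = \hd = \gd = n$.
\end{lemma}

\begin{proof}
For $n = 0$ take the trivial monoid, and for $n = \infty$ the group of order $2$. For $3 \leq n < \infty$ take $M_n(\partial\Delta^n)$, and apply Propositions \ref{PropCdX} and \ref{PropIneq}.

For $n = 1$ take $M = \{1,z,w\}$, where $z$ and $w$ are left zeros. There is no right zero, so $\cd M \geq 1$. Start with the vertex set $Mz \times \{0,1\}$ and attach a free $1$-cell from $(w,0)$ to $(z,1)$. The result is a path with three edges, hence a model.

For $n = 2$ take the monoid, studied in \cite{Fiedorowicz}, formed by $1$ and the four pairs $(a,b) \in \{1,2\}^2$, with $(a,b)(a',b') = (a,b')$. Start with the two vertices of $M(1,1)$ and attach a free $1$-cell $\alpha$ between them. Its four translates $(a,b)\alpha$ are loops. For $b = 1,2$, attach a cell $M(1,b) \times D^2$ along the loop $(1,b)\alpha$. This fills each of the four loops exactly once, and gives a model of dimension $2$. Its equivariant cochain complex with coefficients in $\Z$ is $\Z \xrightarrow{0} \Z \xrightarrow{(1,1)} \Z^2$. So $\Ext^2_{\Z M}(\Z,\Z) \neq 0$.
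\end{proof}

\begin{theo}\label{ThTriples}
A triple $(c,h,g)$ is equal to $(\cd M, \hd M, \gd M)$ for some monoid $M$ if and only if $c = h = g$ or it is one of
$$
(1,1,2), \qquad (1,2,2), \qquad (1,2,3), \qquad (2,2,3).
$$
The monoid can always be taken finitely presented. It can be taken finite, except possibly for $(1,2,2)$.
\end{theo}

\begin{proof}
By Proposition \ref{PropIneq}, the three dimensions agree if $c = 0$ or $c \geq 3$. If $c = 2$, then $h = 2$ and $g \in \{2,3\}$. If $c = 1$, then $h \in \{1,2\}$ and $g \in \{h, h+1\}$. So no other triple can occur. Those listed are realised by Lemma \ref{LemDiagonal}, Propositions \ref{PropFive} and \ref{PropInf}, and Corollary \ref{CorSmall}.
\end{proof}

Theorem \ref{ThPairs} follows, since the pair $(1,2)$ is realised by the finite monoid of \ref{ParFive}.

\begin{rem}
Global sections in the $\infty$-topos of $M$-spaces are homotopy fixed points, and its cohomology groups are the groups $\Ext^*_{\Z M}(\Z, -)$. For $M = M_2(L)$, this $\infty$-topos therefore has cohomological dimension $1$ and homotopy dimension $2$. This is the failure of \cite[Corollary 7.2.2.30]{HTT} for $n = 1$ mentioned in the introduction.
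\end{rem}

\section{The geometric dimension of a finite monoid is not computable}\label{SecUndec}

Propositions \ref{PropLower} and \ref{PropContractible} distinguish contractible complexes from acyclic complexes whose fundamental group has a non-trivial hyperlinear quotient. To exploit this, we need a form of the Adian--Rabin construction \cite{Rabin} which stays within the class of sofic groups.

\begin{paragr}\label{ParSofic}
We use the following results. There is a finitely presented solvable group $A$ with undecidable word problem \cite{Kharlampovich}. Amenable groups and residually finite groups are sofic, and a direct product of two sofic groups is sofic (see \cite{Pestov}). A free product of two sofic groups amalgamated over an amenable subgroup is sofic \cite{ES11, Paunescu}.

The group $SL_3(\Z)$ is finitely presented, residually finite and perfect. It is normally generated by the elementary matrix $e_{12}$, and $e_{12}$ and $e_{13}$ generate a free abelian subgroup of rank $2$.
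\end{paragr}

\begin{lemma}\label{LemRabin}
From a word $w$ in the generators of $A$, one can compute a finite presentation of a perfect sofic group $G_w$ which is trivial if and only if $w = 1$ in $A$.
\end{lemma}

\begin{proof}
Let $a_1, \dots, a_n$ be the generators of $A$, and let $B = A * \langle s \rangle$, with $s$ of infinite order. The group $B$ is sofic. It is generated by $g_0 = s$ and the elements $g_j = a_j s$, all of infinite order. The commutator $c = [w,s]$ is trivial if $w = 1$, and has infinite order otherwise.

In $B \times B$, consider the $2n+2$ pairs of commuting elements
$$
\bigl((g_j,1),\,(1,c)\bigr) \quad\text{and}\quad \bigl((1,g_j),\,(c,1)\bigr), \qquad 0 \leq j \leq n.
$$
For each such pair $(x,y)$, adjoin a copy of $SL_3(\Z)$ and impose the relations $x = e_{13}$ and $y = e_{12}$. This defines $G_w$. It is generated by the images of the copies of $SL_3(\Z)$, so it is perfect.

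If $w = 1$, then $e_{12}$ is killed in every copy, and $G_w$ is trivial. If $w \neq 1$, each pair is a basis of a free abelian group of rank $2$. Then $G_w$ is an iterated amalgamated product of sofic groups over copies of $\Z^2$, so it is non-trivial and sofic.
\end{proof}

The next lemma combines standard constructions; compare \cite{Bridson}.

\begin{lemma}\label{LemAcyclic}
From a finite presentation of a perfect group $G$, one can compute a finite acyclic simplicial set $X$ of dimension at most $3$, other than a point, such that $\pi_1 X$ surjects onto $G$ and $X$ is contractible if $G$ is trivial.
\end{lemma}

\begin{proof}
Write $G = F/K$, where $F$ is free on $x_1, \dots, x_n$ and $K$ is the normal closure of a finite set $R$. Since $G$ is perfect, we can compute elements $r_j \in K$ with $r_j \equiv x_j$ modulo $[F,F]$. Put
$$
\widetilde{G} = \langle x_1, \dots, x_n \mid r_j,\ [x_j, r] \quad (1 \leq j \leq n,\ r \in R) \rangle .
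$$
In $F/[F,K]$ the $r_j$ are central, and they map to a basis of the abelianisation. So $F/[F,K]$ is the direct product of the subgroup they generate with $[F,F]/[F,K]$. Hence $\widetilde{G} \cong [F,F]/[F,K]$ is the universal central extension of $G$. In particular $H_1(\widetilde{G}) = H_2(\widetilde{G}) = 0$, and $\widetilde{G}$ is trivial if $G$ is.

Let $P$ be a triangulation of the presentation complex, with totally ordered vertices. Then $H_1(P) = 0$ and $H_2(P)$ is free abelian. As $H_2(\widetilde{G}) = 0$, Hopf's theorem shows that every class in $H_2(P)$ is spherical. An exhaustive search therefore finds simplicial maps from triangulated $2$-spheres to $P$ which represent a basis of $H_2(P)$. Order the vertices of each sphere so that its map is order-preserving, and attach the cones on these spheres to $P$. The resulting simplicial set is acyclic, with fundamental group $\widetilde{G}$. Should it be a point, replace it by $\Delta^1$.
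\end{proof}

\begin{proof}[Proof of Theorem \ref{ThUndec}]
Given a word $w$, let $X_w$ be obtained from $G_w$ by Lemma \ref{LemAcyclic}, and put $M_w = M_3(X_w)$. Its multiplication table can be computed from $w$, and $\cd M_w = 1$ by Proposition \ref{PropCdX}.

If $w = 1$ in $A$, then $X_w$ is contractible, so $\hd M_w = 1$ and $\gd M_w \leq 2$ by Proposition \ref{PropContractible}. If $w \neq 1$, then $\pi_1 X_w$ surjects onto the non-trivial hyperlinear group $G_w$, so $\hd M_w = 2$ and $\gd M_w = 3$ by Proposition \ref{PropLower}. Either algorithm in the statement would thus solve the word problem of $A$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLN} N. Brady, I. J. Leary and B. E. A. Nucinkis, On algebraic and geometric dimensions for groups with torsion, \emph{J. London Math. Soc.} (2) 64 (2001), 489--500.

\bibitem{Bridson} M. R. Bridson, The Schur multiplier, profinite completions, and decidability, \emph{Bull. London Math. Soc.} 42 (2010), 412--416.

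\bibitem{EG} S. Eilenberg and T. Ganea, On the Lusternik--Schnirelmann category of abstract groups, \emph{Ann. of Math.} 65 (1957), 517--518.

\bibitem{ES05} G. Elek and E. Szab\'o, Hyperlinearity, essentially free actions and $L^2$-invariants. The sofic property, \emph{Math. Ann.} 332 (2005), 421--441.

\bibitem{ES11} G. Elek and E. Szab\'o, Sofic representations of amenable groups, \emph{Proc. Amer. Math. Soc.} 139 (2011), 4285--4291.

\bibitem{Fiedorowicz} Z. Fiedorowicz, A counterexample to a group completion conjecture of J. C. Moore, \emph{Algebr. Geom. Topol.} 2 (2002), 33--35.

\bibitem{GR} M. Gerstenhaber and O. S. Rothaus, The solution of sets of equations in groups, \emph{Proc. Nat. Acad. Sci. U.S.A.} 48 (1962), 1531--1533.

\bibitem{GS} R. D. Gray and B. Steinberg, Topological finiteness properties of monoids. Part 1: Foundations, arXiv:1706.04387.

\bibitem{GubaPride} V. S. Guba and S. J. Pride, On the left and right cohomological dimension of monoids, \emph{Bull. London Math. Soc.} 30 (1998), 391--396.

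\bibitem{Kharlampovich} O. G. Kharlampovich, A finitely presented solvable group with unsolvable word problem, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 45 (1981), 852--873.

\bibitem{Laudal} O. A. Laudal, Note on the projective limit on small categories, \emph{Proc. Amer. Math. Soc.} 33 (1972), 307--309.

\bibitem{HTT} J. Lurie, \emph{Higher Topos Theory}, Ann. of Math. Studies 170, Princeton University Press, 2009.

\bibitem{MSS} S. Margolis, F. Saliola and B. Steinberg, Combinatorial topology and the global dimension of algebras arising in combinatorics, \emph{J. Eur. Math. Soc.} 17 (2015), 3037--3080.

\bibitem{May} J. P. May, \emph{Simplicial Objects in Algebraic Topology}, Van Nostrand, 1967.

\bibitem{Mitchell} B. Mitchell, Rings with several objects, \emph{Adv. Math.} 8 (1972), 1--161.

\bibitem{Novikov} B. V. Novikov, Semigroups of cohomological dimension one, \emph{J. Algebra} 204 (1998), 386--393.

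\bibitem{OpenAI} OpenAI, A finitely generated counterexample to the Eilenberg--Ganea conjecture, preprint, September 2026, github.com/openai/math.

\bibitem{Paunescu} L. P\u{a}unescu, On sofic actions and equivalence relations, \emph{J. Funct. Anal.} 261 (2011), 2461--2485.

\bibitem{Pestov} V. G. Pestov, Hyperlinear and sofic groups: a brief guide, \emph{Bull. Symbolic Logic} 14 (2008), 449--480.

\bibitem{Rabin} M. O. Rabin, Recursive unsolvability of group theoretic problems, \emph{Ann. of Math.} 67 (1958), 172--194.

\bibitem{Sieradski} A. J. Sieradski, Combinatorial squashings, $3$-manifolds, and the third homology of groups, \emph{Invent. Math.} 84 (1986), 121--139.

\bibitem{Stallings} J. R. Stallings, On torsion-free groups with infinitely many ends, \emph{Ann. of Math.} 88 (1968), 312--334.

\bibitem{Swan} R. G. Swan, Groups of cohomological dimension one, \emph{J. Algebra} 12 (1969), 585--610.

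\end{thebibliography}

\end{document}
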